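\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\op{\operatorname}
\def\be{\beta}
\def\bi{b_\infty}
\def\chr{\op{char}}
\def\ep{\epsilon}
\def\g{\Gamma}
\def\ga{\gamma}
\def\kb{\overline{K}}
\def\kpi{\op{KP}_\infty}
\def\kx{K[x]}
\def\la{\lambda}
\def\mi{m_\infty}
\def\ml{\op{mult}}
\def\mli{\op{mult}_\infty}
\def\om{\omega}
\def\qi{q_\infty}
\def\rhi{\rho_\infty}
\def\si{\sigma_\infty}
\def\ti{t_\infty}

\title[Multiplicity of limit key polynomials]{Multiplicity and numerical character of limit key polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The limit key polynomial $\phi$ of an unbounded continuous MacLane chain is known to satisfy $\ti\bi=\ml(\phi)$. We extend this identity to all essential chains, over valued fields of any rank and characteristic. In positive characteristic, we characterize the limit key polynomials of maximal multiplicity. For every prescribed cut in the value group, we then find all the values that $\ti$, $\bi$ and this maximal multiplicity can take together.
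\end{abstract}

\maketitle

\section*{Introduction}

Let $(K,v)$ be a valued field, and $p$ the characteristic exponent of its residue field. Extend $v$ to an algebraic closure $\kb$ and put $\g=v(\kb^*)$. A \emph{continuous MacLane chain} is an infinite sequence of augmented valuations on $\kx$,
$$
\rho_i=[\rho_{i-1};\chi_i,\be_i],\qquad \deg(\chi_i)=m,\qquad \chi_{i+1}\nmid_{\rho_i}\chi_i .
$$
A polynomial $f$ is \emph{stable} if $\rho_i(f)$ has a constant value $\rhi(f)$ for large $i$. The chain is \emph{essential} if unstable polynomials exist and their least degree $\mi$ exceeds $m$. In this paper, \emph{chain} always means essential continuous MacLane chain. The monic unstable polynomials of degree $\mi$ form the set $\kpi$ of \emph{limit key polynomials}.

Take $\phi\in\kpi$, with $\chi_i$-expansion $\sum_s a_s\chi_i^s$. The largest $s$ such that $\rho_i(a_s\chi_i^s)=\rho_i(\phi)$ is eventually equal to an integer $\ti$, the \emph{numerical character}. Let $\partial_b$ be the $b$-th Hasse derivative, and put
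$$
\ep_i=\max\nolimits_{b\ge1}\ \bigl(\be_i-\rhi(\partial_b\chi_i)\bigr)/b .
$$
The largest $b$ attaining this maximum is eventually equal to an integer $\bi$. Finally, the \emph{multiplicity} $\ml(f)$ of a non-constant polynomial is the least $b\ge 1$ with $\partial_bf\ne0$.

Alberich-Carrami\~nana, Boix, Fern\'andez, Gu\`ardia, Nart and Ro\'e proved that
\begin{equation}\label{old}
\ti\,\bi=\ml(\phi)
\end{equation}
when the sequence $(\be_i)$ is unbounded \cite[Thm.4.11]{A}. For bounded chains they obtained the inequality $\ti\bi\ge\ml(\phi)$, and pointed to examples with and without equality. Later, Nart and Novacoski showed that $\ti$ is the contribution of the chain to the defect \cite{NN}.

Our purpose is to settle the relation between these invariants for all chains. The \emph{cut} of the chain is the initial segment $E$ of $\g$ generated by the $\be_i$. Its invariance group $H=\{h\in\g\mid h+E=E\}$ is a convex subgroup. We say that $E$ is
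\begin{itemize}
\item of \emph{open type}, if $E=\{\delta\mid \delta\le\ga+h\mbox{ for some }h\in H\}$ for some $\ga\in\g$;
\item of \emph{closed type}, if $E=\{\delta\mid\delta<\ga+H\}$ for some $\ga\in\g$.
\end{itemize}
The names refer to a ball that we attach to the chain. The two types exclude each other, and a cut may be of neither type. Unbounded chains, and the horizontally bounded chains of \cite{A}, have open type. In rank one, closed type means that $\sup\be_i$ is finite and lies in $\g$.

Call $\partial_b\phi$ \emph{negligible} if there is an index $i$ such that
$$
\rhi(\partial_b\phi)+b\,\ep_i>\rho_j(\phi),\qquad\forall\,j,
$$
and let $\mli$ be the least $b\ge1$ for which $\partial_b\phi$ is not negligible. In an unbounded chain only zero is negligible, so that $\mli=\ml(\phi)$. In section \ref{secId} we show that every chain satisfies
\begin{equation}\label{new}
\ti\,\bi=\si\,\mli .
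\end{equation}
Here $\si=1$ unless $E$ has closed type, in which case $\si$ is the number of distinct roots of a reduction of $\phi$ (Theorem \ref{identity}). If $\chr(K)=0$, the conclusion $\ti=\bi=1$ of \cite{A} requires only $v(p)\in H$.

Section \ref{secIns} compares $\mli$ with true multiplicities when $\chr(K)>0$. Put
$$
\qi=\max\{\ml(\phi)\mid\phi\in\kpi\}.
$$
For every chain, Theorem \ref{maxmult} gives a necessary and sufficient condition for $\phi$ to attain this maximum. It also shows that $\qi=\mli$ if $\bi=1$. Hence, if $\bi=1$ and $E$ is not of closed type, then (\ref{old}) itself holds for a suitable $\phi$. Theorem \ref{larger} expresses $\mli$ through true multiplicities for any $\bi$, provided that $\g/H$ is archimedean, as it is in rank one.

One might expect that $\qi=\mli$ for all chains in positive characteristic. This is false: for every bounded cut and all powers $t,b>1$ of $p$, any divisor of $tb$ occurs as $\qi$ for a chain with $\ti=t$ and $\bi=b$. Our main result, Theorem \ref{class}, lists all triples $(\ti,\bi,\qi)$ that occur with a given cut and a given value of $v(p)$. In particular, it shows that the above conditions for (\ref{old}) are the best that can be stated in terms of $E$, $v(p)$, $\ti$ and $\bi$.

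We borrow several ideas. The description of limit key polynomials by nests of balls is due to Nart, Novacoski and Peruginelli \cite{NNP}. The number of roots in a ball is Dutta's $j$-invariant \cite{D,DG}. The technique of discarding terms of large value goes back to Kaplansky \cite{Kap}, and was applied to $\chi_i$-expansions in \cite{hmos,MN,NN2}. For $m=1$ and vertically bounded cuts, it essentially gives the equality $\qi=\mli$; in degree $p$ this corresponds to Kuhlmann's dichotomy between dependent and independent defect \cite{Ku}. For $m>1$ the coefficients of the $\chi_i$-expansion involve $x$, so those normal forms do not control $\ml(\phi)$. We use instead the values of logarithmic derivatives, which also appear in the work of Novacoski and Spivakovsky on K\"ahler differentials \cite{NS}.

\section{Preliminaries}

\subsection{Balls and their minimal polynomials}
A \emph{ball} is a set
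$$
B=B(\theta,D)=\{z\in\kb\mid v(z-\theta)>D\},
$$
where $\theta\in\kb$ and $D$ is an initial segment of $\g$. Any point of $B$ may serve as the center $\theta$. Order the group $\g\oplus\mathbb Z\ep$ by $D<\ep<\g\setminus D$, and consider the valuation on $\kb(x)$ given on polynomials by
$$
\om_B(f)=\min\nolimits_k\{v(\partial_kf(\theta))+k\ep\}.
$$
For $f\ne0$, let $n_B(f)$ be the number of roots of $f$ in $B$, with multiplicities. We extend $n_B$ additively to rational functions. Since $\om_B(x-z)=\min\{\ep,v(\theta-z)\}$, we have
$$
\om_B(f)\in\g+n_B(f)\,\ep .
$$
Thus, the minimum above is attained only at $k=n_B(f)$. If a polynomial $f$ has no roots in $B$, then $\om_B(f)=v(f(z))$ for all $z\in B$.

A \emph{minimal polynomial of $B$ over $K$} is a monic $\phi\in\kx$ of least degree having a root in $B$. It is irreducible. We write
$$
d_K(B)=\deg(\phi),\qquad j_K(B)=n_B(\phi).
$$
The divisibility in item (1) below is due to Dutta; see \cite[Sec.2]{DG}.

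\begin{lemma}\label{basic}
Let $\phi$ be a minimal polynomial of $B$ over $K$.
\begin{enumerate}
\item $j_K(B)$ divides $n_B(f)$ for all $f\in K(x)^*$, so it does not depend on $\phi$. Moreover, $d_K(B)/j_K(B)$ is the minimum of $\deg(f)/n_B(f)$ over all non-zero $f\in\kx$ with a root in $B$.
\item $j_K(B)$ is a power of $p$.
\item If $L/K$ is purely inseparable, then $d_L(B)/j_L(B)=d_K(B)/j_K(B)$.
\item The minimal polynomials of $B$ are the $\phi+h$ with $h\in\kx$, $\deg(h)<\deg(\phi)$ and $\om_B(h)>\om_B(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=n_B(\phi)$. The non-zero terms of a $\phi$-expansion $f=\sum a_s\phi^s$ have values in the distinct cosets $\g+sn\ep$. Hence $n_B(f)=sn$ for some $s\le\deg(f)/\deg(\phi)$. This gives (1), and the case $f=\phi+h$ gives (4). Item (3) follows from (1), since every element of $L[x]$ has a power in $\kx$.

If $n$ is not a power of $p$, choose $0<b<n$ with $v\bigl(\binom nb\bigr)=0$. Write $\phi=\sum c_k(x-\theta)^k$. In $\partial_b\phi=\sum\binom kb c_k(x-\theta)^{k-b}$, the term $k=n$ still has the least value. So $\partial_b\phi$ is non-zero and has $n-b>0$ roots in $B$, against the minimality of $\phi$.
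\end{proof}

\subsection{Chains and nests of balls}
Dropping finitely many terms of a chain changes none of its invariants. We do this freely, and index all data by $i\ge0$.

A \emph{nest} consists of $\theta\in\kb$, a strictly increasing sequence $(\ep_i)$ in $\g$, and polynomials $\chi_i\in\kx$ of a common degree $m$, such that:
\begin{itemize}
\item $\chi_i$ is a minimal polynomial of $B_i=\{z\mid v(z-\theta)\ge\ep_i\}$;
\item $\ep_i=\max\{v(\theta-z)\mid\chi_i(z)=0\}$;
\item $B=\bigcap_iB_i$ satisfies $d_K(B)>m$.
\end{itemize}
Thus $B=B(\theta,D)$, where $D$ is the initial segment generated by the $\ep_i$. The following dictionary is essentially known; see \cite[Sec.6]{NNP} and, for $m=1$, \cite[Thm.3.1]{DG}.

\begin{proposition}\label{nest}
A nest determines a chain, with key polynomials $\chi_i$, by
$$
\rho_i(f)=\min\nolimits_k\{v(\partial_kf(\theta))+k\ep_i\},\qquad \be_i=v(\chi_i(\theta)).
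$$
Every chain arises in this way, with $\ep_i$ as in the Introduction. A non-zero polynomial is unstable if and only if it has a root in $B$, so that $\kpi$ is the set of minimal polynomials of $B$. Moreover,
$$
\bi=j_K(B_i)\ \mbox{ for large }i,\qquad \ti\bi=j_K(B).
$$
\end{proposition}

\begin{proof}
Assume the first two conditions of a nest, and put $\nu(f)=v(f(\theta))$. The formula for $\rho_i$ defines a valuation on $\kb[x]$ with $\rho_i(x-z)=\min\{\ep_i,v(\theta-z)\}$. Hence $\rho_i$ agrees with $\nu$ on $\chi_i$ and on all elements of $\kx$ of degree less than $m$, while $\rho_i(\chi_{i+1})<\nu(\chi_{i+1})$. Also, for $c\in\g$,
\begin{equation}\label{large}
\om_B(f)=c+n_B(f)\ep\ \Longrightarrow\ \rho_i(f)=c+n_B(f)\ep_i\quad\mbox{for large }i.
\end{equation}
This identifies the unstable polynomials.

The $\rho_i$-initial form of $f$ is a polynomial of degree $n_{B_i}(f)$ in the initial form of $x-\theta$. For the non-zero terms of a $\chi_i$-expansion $f=\sum a_s\chi_i^s$, these degrees $s\,j_K(B_i)$ are distinct. Therefore $\rho_i(f)=\min_s\nu(a_s\chi_i^s)$; that is, $\rho_i$ is the truncation $\nu_{\chi_i}$. Moreover, $n_{B_i}(f)=s\,j_K(B_i)$ for the largest $s$ attaining the minimum.

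By \cite[Sec.1.3, Lem.2.13]{A}, the $\rho_i$ form a continuous MacLane chain. It is essential exactly when $d_K(B)>m$. By \cite[Prop.2.2]{A}, the $\ep_i$ are those of the Introduction, and $\bi=n_{B_i}(\chi_i)$ for large $i$. Taking $f\in\kpi$ and $i$ large, we get $j_K(B)=\ti\bi$.

Conversely, take a chain and $\phi\in\kpi$. The limit augmentation $\nu=[(\rho_i);\phi,\infty]$ has the form $f\mapsto v(f(\theta))$ for a root $\theta$ of $\phi$. By \cite[Thm.2.17]{A}, each $\chi_i$ is an abstract key polynomial for $\nu$, with $\nu_{\chi_i}=\rho_i$. By \cite[Props.2.2, 2.12]{A}, this implies that the $\ep_i$ increase strictly and that the first two conditions of a nest hold. The first part of the proof now applies.
\end{proof}

From (\ref{large}) we deduce, for $\ga\in\g$ and $f$ unstable,
\begin{equation}\label{above}
\ga>\om_B(f)\ \Longleftrightarrow\ \ga>\rho_i(f)\ \mbox{ for all }i.
\end{equation}

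The difference $\be_i-\bi\ep_i$ is eventually constant \cite[Sec.4.1]{A}. Hence $D$ and $E$ have the same invariance group $H$ and the same type. We denote by $w$ the coarsening of $v$ with values in $\g/H$. Since $D+H=D$, the set $B$ is also a ball for $w$.

\section{Invariants of arbitrary continuous MacLane chains}\label{secId}

Fix a chain, a nest defining it, and $\phi\in\kpi$. Write
$$
\phi=\sum\nolimits_kc_k(x-\theta)^k,\qquad n=n_B(\phi)=\ti\bi .
$$
Suppose for a moment that the cut has closed type, say $D=\{\delta\mid\delta<v(a)+H\}$ with $a\in\kb^*$. Then $B=\{z\mid w(z-\theta)\ge w(a)\}$. So $\phi(\theta+ay)/(c_na^n)$ reduces modulo $w$ to a monic polynomial $\bar\phi(y)$ of degree $n$. We let $\si$ be its number of distinct roots. For all other cuts we put $\si=1$.

\begin{theorem}\label{identity}
For every chain, $\mli$ and $\si$ do not depend on $\phi\in\kpi$, and
$$
\ti\,\bi=\si\,\mli .
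$$
In the closed case, each fiber of $\bar\phi$ consists of $\si$ points of multiplicity $\mli$.
\end{theorem}

\begin{proof}
We have $v(c_b)=\rhi(\partial_b\phi)$ for $b\ge1$, and $\rho_j(\phi)=v(c_n)+n\ep_j$ for large $j$. In particular, $\partial_n\phi$ is not negligible. For $0<b<n$ with $c_b\ne0$, put
$$
\ga_b=\bigl(v(c_b)-v(c_n)\bigr)/(n-b).
$$
Since $v(c_b)+b\ep>v(c_n)+n\ep$, all elements of $D_b=D-\ga_b$ are negative. Now, $\partial_b\phi$ is not negligible if and only if for each $i$ there is $j$ with $b(\ep_i-\ga_b)\le n(\ep_j-\ga_b)$. This says that $(b/n)D_b\subset D_b$. Equivalently, the symmetric convex set $\{h\in\g\mid -|h|\notin D_b\}$ is stable under multiplication by $n/b>1$; that is, it is a subgroup. In that case it is the invariance group of $D_b$, namely $H$. We have shown that
\begin{equation}\label{nonneg}
\partial_b\phi\ \mbox{ is not negligible}\ \Longleftrightarrow\ D=\{\delta\mid\delta<\ga_b+H\}.
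\end{equation}
If the cut is not of closed type, it follows that $\mli=n$.

In the closed case, (\ref{nonneg}) amounts to $\ga_b\in v(a)+H$, which means that $y^b$ occurs in $\bar\phi$. Thus $\bar\phi(y)-\bar\phi(0)$ vanishes at $y=0$ to order $\mli$. This applies to every center $\theta\in B$, and a change of center translates $y$ by an arbitrary residue. So every point has multiplicity $\mli$ in its fiber, and $n=\si\mli$.

Finally, let $\phi+h$ be another element of $\kpi$. By Lemma \ref{basic}(4) and (\ref{above}), for large $i$ and all $j$,
$$
\rhi(\partial_bh)+b\ep_i\ge\rho_i(h)=\rhi(h)>\rho_j(\phi).
$$
Since $\rho_j(\phi+h)=\rho_j(\phi)$ for large $j$, the derivative $\partial_b(\phi+h)$ is negligible exactly when $\partial_b\phi$ is.
\end{proof}

\begin{proposition}\label{char0}
If $\chr(K)=0$ and $v(p)\in H$, then $\ti=\bi=1$.
\end{proposition}

\begin{proof}
The residue field of $w$ has characteristic zero. Lemma \ref{basic}(2), applied to $(K,w)$, gives $j_K(B)=1$.
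\end{proof}

The integer $\qi$ determines the whole set of multiplicities of limit key polynomials.

\begin{proposition}\label{allmult}
If $E=\g$, then $\kpi$ has a single element, and its multiplicity is $\ti\bi$. Otherwise, $\{\ml(\phi)\mid\phi\in\kpi\}$ is the set of all positive divisors of $\qi$.

Hence, (\ref{old}) holds for all $\phi\in\kpi$ if and only if $E=\g$ or $\ti\bi=1$.
\end{proposition}

\begin{proof}
If $E=\g$, then $B$ is a point and $\mli=\ml(\phi)$, so Theorem \ref{identity} applies. Suppose $E\ne\g$. All multiplicities are powers of $p$, so they divide $\qi$. Let $\ml(\phi)=\qi$ and let $q$ be a proper divisor of $\qi$. For $c\in K^*$ of large value, $\om_B(cx^q)>\om_B(\phi)$. Then $\phi+cx^q$ lies in $\kpi$ and has multiplicity $q$.
\end{proof}

\section{Inseparable limit key polynomials}\label{secIns}

In this section, $\chr(K)=p>0$.

\subsection{A differential criterion}
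For a ball $B$ and $h\in\kb(x)^*$, put
$$
\la_B(h)=\om_B(h)-\om_B(h'),
$$
with $\la_B(h)=-\infty$ if $h'=0$. If $h\in\kx$ has degree less than $d_K(B)$, this is just $v(h(\theta))-v(h'(\theta))$.

\begin{proposition}\label{crit}
Let $\phi$ be a minimal polynomial over $K$ of a ball $B$. The following are equivalent.
\begin{enumerate}
\item Some minimal polynomial of $B$ over $K$ lies in $K[x^p]$.
\item $\la_B(h)>\la_B(\phi)$ for some non-zero $h\in\kx$ with $\deg(h)<\deg(\phi)$.
\item $\la_B(h)>\la_B(\phi)$ for some $h\in K(x)^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\phi'=0$, all three conditions hold, with $h=x$. Assume $\phi'\ne0$.

If $\phi+h\in K[x^p]$ is minimal, then $h'=-\phi'$, and $\om_B(h)>\om_B(\phi)$ by Lemma \ref{basic}(4). So (1) implies (2), which trivially implies (3).

Assume (3), and put $F=K(x^p)$. Since $K(x)=F(\phi)$, we have $h=R(\phi)$ for some $R\in F[T]$ with $0<\deg(R)<p$. Extend $\om_B$ to a valuation $\om$ of an algebraic closure $\overline F$. We have
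$$
\frac{h'}{h\,\phi'}=\frac{R'(\phi)}{R(\phi)}=\sum_{r}\frac1{\phi-r},
$$
where $r$ runs over the roots of $R$, with multiplicities. Hence some root satisfies
$$
\om(\phi-r)\ge\la_B(h)+\om(\phi')>\om(\phi).
$$
In other words, the ball $C=\{y\in\overline F\mid\om(y-\phi)>\om(\phi)\}$ has $d_F(C)<p$.

We now apply Lemma \ref{basic} to the valued field $(F,\om)$. All roots of $T^p-\phi^p\in F[T]$ lie in $C$. Therefore $d_F(C)=j_F(C)$, which is a power of $p$. So $d_F(C)=1$: there is $g\in K(x^p)$ with $\om_B(g-\phi)>\om_B(\phi)$. In particular, $n_B(g)=j_K(B)$.

It remains to replace the rational function $g$ by a polynomial of the right degree. Put $L=K^{1/p}$. Since $g$ is a $p$-th power in $L(x)$, Lemma \ref{basic}(1) shows that $j_L(B)$ divides $j_K(B)/p$. By Lemma \ref{basic}(3), $d_L(B)\le d_K(B)/p$. The $p$-th power of a minimal polynomial of $B$ over $L$ is then a minimal polynomial over $K$, and it lies in $K[x^p]$.
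\end{proof}

\subsection{Limit key polynomials of maximal multiplicity}

\begin{theorem}\label{maxmult}
Consider any chain over $K$.
\begin{enumerate}
\item Let $\phi\in\kpi$ and $q=\ml(\phi)$. Then $q=\qi$ if and only if, for each $h\in K[x^q]$ with $\deg(h)<\mi$ and $\partial_qh\ne0$, there is an index $i$ such that
$$
\rhi(h)-\rhi(\partial_qh)\le\rho_i(\phi)-\rhi(\partial_q\phi).
$$
\item We have $\qi\le\mli$, with equality if $\bi=1$. In that case, some $\phi\in\kpi$ satisfies $\ti\bi=\si\ml(\phi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $L=K^{1/q}$. The map $f\mapsto f^q$ is a bijection from $L[x]$ to $K[x^q]$. It preserves sets of roots, multiplies degrees and values by $q$, and satisfies $\partial_q(f^q)=(f')^q$. Hence $\phi=\psi^q$ for a minimal polynomial $\psi$ of $B$ over $L$. Also, $q<\qi$ if and only if some minimal polynomial of $B$ over $L$ lies in $L[x^p]$. Item (1) now follows from (\ref{above}) and Proposition \ref{crit}, applied to $\psi$.

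The inequality $\qi\le\mli$ holds because zero is negligible. Suppose that $\bi=1$, and choose $\phi$ with $q=\qi$. For large $i$ we have $\la_B(\chi_i)=\be_i-\rhi(\chi_i')=\ep_i$. If $\partial_q\phi$ were negligible, (\ref{above}) would give, for large $i$,
$$
q\,\la_B(\chi_i)=q\ep_i>\om_B(\phi)-\om_B(\partial_q\phi)=q\,\la_B(\psi).
$$
By Proposition \ref{crit}(3), this implies $q<\qi$, a contradiction. So $\mli\le\qi$.
\end{proof}

\subsection{Unstable polynomials of larger degree}
For $\bi>1$, we shall see that $\qi$ can be smaller than $\mli$. When $\g/H$ is archimedean, $\mli$ is still given by true multiplicities if we admit all unstable polynomials. We need a variant of a theorem of Ax \cite{Ax}, which we prove without assuming that $K$ is henselian.

\begin{lemma}\label{ax}
If $K$ is perfect and $\g$ is archimedean, possibly trivial, then $j_K(C)=1$ for every ball of the form $C=\{z\mid v(z-\theta)>\ga\}$ with $\ga\in\g$.
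\end{lemma}

\begin{proof}
We use induction on $d=d_K(C)$. We may assume that $d>1$ and that $\theta$ is a root of a minimal polynomial $\phi$ of $C$. This polynomial is separable. Suppose that it has another root $\theta'\in C$, and put $\eta=v(\theta-\theta')-\ga>0$.

Let $D^*$ be the initial segment generated by the values $v(\theta-z)$ with $[K(z):K]<d$. It is non-empty and $D^*\le\ga$. Clearly, $\phi$ is a minimal polynomial of $C^*=B(\theta,D^*)$. Write $\ep^*=\om_{C^*}(x-\theta)$.

Take $\delta\in D^*$ and a minimal polynomial $h$ of $\{z\mid v(z-\theta)\ge\delta\}$, so that $\deg(h)<d$. Let $z_0$ be a root of $h$ with $\delta_0=v(\theta-z_0)$ maximal. Then $h$ is also a minimal polynomial of $\{z\mid v(z-z_0)>\delta_0\}$, and by induction $z_0$ is its only root in this ball. Hence $v(\theta-z)=v(z_0-z)$ for all other roots $z$ of $h$. Since $h'$ has no roots with $v(z-\theta)\ge\delta$, we get
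$$
v(h(\theta))=\delta_0+v(h'(z_0))=\delta_0+v(h'(\theta)).
$$
Thus $\la_{C^*}(h)=\delta_0\ge\delta$. No irreducible polynomial lies in $K[x^p]$, so Proposition \ref{crit} gives
$$
\delta\le\la_{C^*}(\phi)=\ep^*-\sum\nolimits_z\bigl(v(\theta-z)-\ep^*\bigr)\le2\ep^*-\ga-\eta,
$$
where $z$ runs over the roots of $\phi$ in $C^*$ other than $\theta$. As $\ga\ge\delta$, we deduce that $\delta+\eta/2\in D^*$. This cannot hold for all $\delta\in D^*$, because $D^*$ is bounded above and $\g$ is archimedean.
\end{proof}

\begin{theorem}\label{larger}
For every chain such that $\g/H$ is archimedean,
$$
\ti\,\bi=\si\,\max\left\{\frac{\mi}{\deg(f)}\,\ml(f)\ \Big|\ f\in\kx\mbox{ unstable}\right\}.
$$
\end{theorem}

\begin{proof}
Let $L$ be the perfect hull of $K$. The least value of $\deg(f)/\ml(f)$, for $f$ unstable, is $d_L(B)$. By Lemma \ref{basic}(3), $\mi/d_L(B)=\ti\bi/j_L(B)$. So we must show that $j_L(B)=\si$. Note that Lemma \ref{ax} applies to $(L,w)$.

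If the cut is not of closed type, any finite subset of $B$ lies in a ball $\{z\mid w(z-\theta)>\ga\}$ contained in $B$. Applying this to the roots in $B$ of a minimal polynomial over $L$, we get $j_L(B)=1$.

In the closed case, take for $\theta$ a root of $\phi\in\kpi$. With $a$ as in section \ref{secId}, put $C=\{z\mid w(z-\theta)>w(a)\}$. Then $d_K(C)=\mi$ and $j_K(C)=\mli$. Hence $d_L(B)\le d_L(C)=\mi/\mli$, which gives $j_L(B)\le\si$.

On the other hand, let $f\in\kx$ be unstable. The coefficients of its $\phi$-expansion that are non-zero have no roots in $B$. So a suitable scalar multiple of $f(\theta+ay)$ reduces modulo $w$ to a non-constant polynomial in $\bar\phi$. By Theorem \ref{identity}, $f$ has at least $\si$ distinct roots in $B$. Taking for $f$ a power of a minimal polynomial over $L$, we get $j_L(B)\ge\si$.
\end{proof}

\section{Classification of the invariants}\label{secClass}

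In residue characteristic zero, $\ti=\bi=\qi=1$ by Lemma \ref{basic}(2). The next theorem covers all other cases. The value $\pi=\infty$ corresponds to $\chr(K)=p$.

\begin{theorem}\label{class}
Let $\g$ be a divisible ordered abelian group. Let $E$ be the initial segment generated by a strictly increasing sequence in $\g$, and $H$ its invariance group. Let $p$ be a prime and $\pi\in\g_{>0}\cup\{\infty\}$.

There is a chain with cut $E$ and $(\ti,\bi,\qi)=(t,b,q)$, over some valued field with $v(\kb^*)=\g$ and $v(p)=\pi$, if and only if the following conditions hold.
\begin{enumerate}
\item $t$, $b$, $q$ are powers of $p$, and $q\le tb$.
\item If $E$ is not of open type, then $t>1$.
\item If $\pi<\infty$, then $q=1$. If $\pi\in H$, then $t=b=1$.
\item If $\pi=\infty$ and $E=\g$, then $q=tb$.
\item If $\pi=\infty$, $b=1$ and $E$ is not of closed type, then $q=tb$.
\end{enumerate}
\end{theorem}

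Let us check that the conditions are necessary. Condition (1) follows from Lemma \ref{basic}(2), Proposition \ref{nest} and Theorem \ref{identity}. Conditions (3), (4), (5) follow from Proposition \ref{char0}, Proposition \ref{allmult} and Theorem \ref{maxmult}, respectively. If $E$ is not of open type, no sequence $(\be_i-\be_{i_0})_{i>i_0}$ is cofinal in a convex subgroup. The chain is then vertically bounded in the sense of \cite{A}, and $\ti>1$ by \cite[Cor.4.10]{A}. This is (2).

The rest of the section proves sufficiency. All our fields will have $v(K^*)=\g$. A rescaling of $x$ then translates the cut by any element of $\g$, and preserves the triple $(\ti,\bi,\qi)$. So we may replace $E$ by a translate whenever it is convenient.

\subsection{The base field}
Let $(\ga_i)_{i\ge0}$ be a strictly increasing sequence generating $E$. Take a valued field $P_0$ with value group $\g$ and $v(p)=\pi$. Give $P_0(u_0,u_1,\dots)$ the Gauss valuation, and extend it to an algebraic closure $P$. Choose $e_i\in P_0$ of value $\ga_i$, and put
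$$
c_0=0,\qquad c_{i+1}=c_i+e_iu_i .
$$
This pseudo-convergent sequence has no pseudo-limit $c\in P$. Indeed, $c$ would be algebraic over some $P_0(u_0,\dots,u_{n-1})$, while $(c-c_n)/e_n$ would have the same residue as $u_n$.

Since $P$ is algebraically closed, the sequence has transcendental type: $v(f(c_i))$ is eventually constant for each $f\in P[Z]$. By \cite[Thm.2]{Kap}, there is an immediate transcendental extension $P(z)$ with
$$
v(z-c_i)=\ga_i,\qquad\forall\,i .
$$
Extend $v$ to an algebraic closure $\Omega$ of $P(z)$. Our fields $K$ will have the form $P(f(z))$; such subfields are studied in \cite{KV}. We bound degrees over them by means of the next lemma.

\begin{lemma}\label{weights}
Let $y_1,\dots,y_k\in\Omega$ and $f_1,\dots,f_k\in P[Z]$ satisfy
$$
v(y_l-f_l(c_i))=\kappa_l+n_l\ga_i,\qquad\forall\,i,
$$
for some $\kappa_l\in\g$ and positive integers $n_1\mid n_2\mid\dots\mid n_k$, called the weights. Let $F\in P[X_1,\dots,X_k]$ be non-zero, with $\deg_{X_l}(F)<n_{l+1}/n_l$ for all $l<k$.

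Then, for large $i$, the non-zero terms of the Taylor expansion of $F(y_1,\dots,y_k)$ at $(f_1(c_i),\dots,f_k(c_i))$ have distinct values. In particular, $F(y_1,\dots,y_k)\ne0$.
\end{lemma}

\begin{proof}
The coefficient of $\prod_l(y_l-f_l(c_i))^{s_l}$ is a fixed polynomial evaluated at $c_i$, and not all these polynomials are zero. For large $i$, each non-zero term has value $\kappa+(\sum_l n_ls_l)\ga_i$, with $\kappa$ independent of $i$. The integers $\sum_l n_ls_l$ are distinct, by the bounds on the degrees. So two of these expressions agree for at most one $i$.
\end{proof}

\subsection{Basic examples}
Throughout, $t$ and $q$ are powers of $p$.

\begin{lemma}\label{b=1}
Every triple $(t,1,q)$ satisfying the conditions of Theorem \ref{class} occurs. If $\pi<\infty$ and $\pi\notin H$, it occurs, for a translate of $E$, with a nest such that $v(\theta)>0$ and $0<\ep_i<\pi$ for all $i$.
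\end{lemma}

\begin{proof}
We take $\theta=z$, $\ep_i=\ga_i$, $\chi_i=x-c_i$ and $K=P(a)$, where $a=f(z)$ for a suitable monic $f\in P[x]$. In each case we show that $\phi=f(x)-a$ is a minimal polynomial of $B$. Since $m=1$, we have $\bi=1$.

Suppose $t=1$. Then $E$ has open type, and we may assume that the $\ga_i$ are positive and cofinal in $H$. Take $f=x^2+x$. The ball $B$ consists of the elements with the same $w$-residue $\bar z$ as $z$. As $P\cap B=\emptyset$, this residue is transcendental over the algebraically closed residue field $Pw$. Hence $Kw=Pw(\bar z^2+\bar z)$ does not contain $\bar z$, and $d_K(B)=2$. The other root $-1-z$ of $\phi$ is not in $B$. So $j_K(B)=1$, and the triple is $(1,1,1)$.

For $t>1$ there are three cases.
\begin{itemize}
\item $\pi=\infty$ and $q=t$. Take $f=x^t$.
\item $\pi=\infty$ and $q<t$. We may assume $E=\{\delta\mid\delta<H\}$. Take $f=x^t-x^q$.
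\item $\pi<\infty$. Since $\pi/t\notin H$, some $\ga_i+\pi/t$ exceeds $E$. So we may assume that $0<t\ga_i<\pi$ for all $i$. Take $f=x^t$.
\end{itemize}
In all cases $f(X)-f(Z)\equiv f(X-Z)$ modulo $p\,\mathbb Z[X,Z]$, which yields
$$
v(a-f(c_i))=t\ga_i=\rho_i(\phi).
$$
For $y\in B$, Lemma \ref{weights} applies to $(y,a)$ with weights $(1,t)$. It shows that $y$ has degree at least $t$ over $K$. Hence $\phi\in\kpi$, and $\ti=j_K(B)=t$ by (\ref{large}).

The value of $\qi$ is clear in the first and third cases. In the second, $\partial_q\phi=-1$ is not negligible, because $q\ga_i\in E=tE$. So $q=\ml(\phi)\le\qi\le\mli\le q$.
\end{proof}

The next examples have $\qi<\mli$ whenever the cut is not of closed type.

\begin{lemma}\label{b=p}
If $\pi=\infty$, $E\ne\g$, $t>1$ and $q\le t$, then $(t,p,q)$ occurs.
\end{lemma}

\begin{proof}
Put $r=t/q$, and take $W\in\g$ with $r(\ga_i-\ga_0)\le W$ for all $i$. Translate $E$ so that $\ga_0=-7W$. Choose $e\in P$ such that the values $\delta_i=v(e)+r\ga_i$ start at $\delta_0=-5W$. Then
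\begin{equation}\label{gaps}
p\,\delta_j<\ga_i<\delta_j<0,\qquad\forall\,i,j.
\end{equation}
Let $S(X)=X+X^p+\dots+X^{q/p}$, with $S=0$ if $q=1$. Thus $S^p-S=S(X^p-X)=X^q-X$. Define
$$
\xi=ez^r,\qquad a_1=\xi^p-\xi-z,\qquad a=a_1^q,\qquad\theta=\xi+S(a_1)=\xi^q-S(z).
$$
These are additive polynomials in $z$. Denote by $\xi(c_i)$, and so on, their values at $c_i$. By (\ref{gaps}),
\begin{align*}
v(\xi-\xi(c_i))&=\delta_i,& v(a_1-a_1(c_i))&=p\,\delta_i,\\
v(\theta-\theta(c_i))&=q\,\delta_i,& v(a-a(c_i))&=pq\,\delta_i .
\end{align*}
Take $K=P(a)$ and $L=K^{1/q}=P(a_1)$. With $x_1=x-S(a_1)$, put
$$
\chi=x^p-x-a=x_1^p-x_1-a_1\in\kx,\qquad \psi=e\chi^r-x_1\in L[x].
$$
Then $\chi(\theta)=z$ and $\psi(\theta)=0$. In terms of $X=x-\theta$,
\begin{equation}\label{inX}
\chi=z+X^p-X,\qquad\psi=e(X^p-X)^r-X .
\end{equation}
Let $\chi_i=\chi-c_i$ and $\ep_i=\ga_i/p$. Since $\ga_i<0$, all $p$ roots $y$ of $\chi_i$ satisfy $v(y-\theta)=\ep_i$.

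If $y\in B_0$, then $v(y-\theta)\ge\ga_0/p>\delta_i\ge q\delta_i$, so that $v(y-\theta(c_i))=q\delta_i$. Lemma \ref{weights} applies to $(y,a)$ with weights $(t,pt)$, and gives $d_K(B_0)\ge p$. If $y\in B$, then also $v(\chi(y)-c_i)=\ga_i$. So the lemma applies to $(\chi(y),y,a)$ with weights $(1,t,pt)$. Every element of $P[a][x]$ of degree less than $pt$ has the form $F(\chi,x,a)$, with $\deg_{X_1}(F)<t$ and $\deg_{X_2}(F)<p$. Hence $d_K(B)\ge pt$.

Therefore we have a nest with $\bi=p$, and $(\psi/e)^q\in K[x^q]$ is a limit key polynomial. By (\ref{gaps}) and (\ref{inX}), $\rho_i(\psi)=\delta_i=v(e)+pr\ep_i$. So $j_K(B)=pt$ and $\ti=t$.

It remains to see that $\qi=q$. We have $\psi'=-1$ if $r>1$. If $r=1$, then $\psi'=-1-e$ and $v(e)>0$. Thus $\la_B(\psi)=\om_B(\psi)>\delta_i$ for all $i$.

Take a non-zero $h\in P[a_1][x]$ of degree less than $pr=d_L(B)$, and write it as $F(\chi,x_1,a_1)$ with $\deg_{X_1}(F)<r$ and $\deg_{X_2}(F)<p$. Expand it as a sum of monomials $T$ in
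$$
\chi-c_i,\qquad x_1-\xi(c_i),\qquad a_1-a_1(c_i).
$$
Lemma \ref{weights}, applied to $(z,\xi,a_1)$ with weights $(1,r,pr)$, shows that $v(h(\theta))=\min_Tv(T(\theta))$ for large $i$. Since $\chi'=-1$ and $x_1'=1$, we have $v(T'(\theta))\ge v(T(\theta))-\max\{\ga_i,\delta_i\}$. Hence $\la_B(h)\le\delta_i<\la_B(\psi)$. By Proposition \ref{crit}, no minimal polynomial of $B$ over $L$ lies in $L[x^p]$. As in the proof of Theorem \ref{maxmult}, this means that $\qi=q$.
\end{proof}

\subsection{Pull-back of a chain}

\begin{lemma}\label{pull}
Consider a nest over a field $K$ with $v(K^*)=\g$ and $v(p)=\pi$, whose chain has cut $E$ and triple $(t,b,q)$. Then the following triples occur with cut $E$, over an extension of $K$ with value group $\g$.
\begin{enumerate}
\item[(a)] $(t,pb,pq)$, if $\pi=\infty$.
\item[(b)] $(t,pb,1)$, if $\pi=\infty$, $q=1$ and $E\ne\g$.
\item[(c)] $(t,rb,1)$ for every power $r$ of $p$, if $v(\theta)>0$ and $0<\ep_i<\pi<\infty$ for all $i$.
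\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=p$ in cases (a) and (b). In case (b), rescale $x$ so that all $\ep_i$ are negative. Fix $\phi\in\kpi$ with $\ml(\phi)=q$. In case (c), let $e=1$. Otherwise, choose $e\in K^*$ with $v(e)<\min\{0,v(\theta),\ep_0\}$; in case (b) we also require $v(e)<\la_B(\phi)$.

Let $\tilde K=K(u)$, and extend the Gauss valuation of $\kb(u)$ to an algebraic closure. Put $s=e^ru$, and
$$
Y=x^r-s\quad\mbox{in cases (a), (c)},\qquad Y=x^p-x-s\quad\mbox{in case (b)}.
$$
Choose $\tilde\theta$ with $Y(\tilde\theta)=\theta$. For all $y$ algebraic over $\tilde K$,
\begin{equation}\label{power}
v(Y(y)-\theta)=r\,v(y-\tilde\theta)\quad\mbox{ whenever one of the two sides lies in }D.
\end{equation}
This is clear in case (a), and follows from $D<0$ in case (b). In case (c) we have $v(\tilde\theta)=0$. So (\ref{power}) is clear if $v(y)<0$, and otherwise it follows from $D<\pi$ and the congruence $y^r-\tilde\theta^r\equiv(y-\tilde\theta)^r$ modulo $p$.

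Put $\tilde B_i=\{y\mid v(y-\tilde\theta)\ge\ep_i/r\}$ and $\tilde B=\bigcap\tilde B_i$. By (\ref{power}), $y\in\tilde B_i$ if and only if $v(Y(y)-\theta)\ge\ep_i$. For such $y$ we have $v(Y(y))>v(s)$, so $(y/e)^r$ has the same residue as $u$. In particular, the residue of $y/e$ is transcendental over the residue field of $\kb$.

Every $F\in K[s][x]$ can be written as
\begin{equation}\label{expand}
F=\sum_{0\le k<r,\ 0\le l}x^ks^lF_{kl}(Y),\qquad F_{kl}\in\kx,\quad\deg(F_{kl})\le\deg(F)/r .
\end{equation}
Let $C$ be one of the balls $B_i$, $B$, and let $y\in\tilde C$. Suppose that $F\ne0$ and that no non-zero $F_{kl}$ has a root in $C$. Then the terms of (\ref{expand}), evaluated at $y$, have the same initial forms as the elements $F_{kl}(\theta)y^{k+rl}$. The exponents $k+rl$ are distinct, so these forms cannot cancel. Thus
\begin{equation}\label{nocancel}
v(F(y))=\min\nolimits_{k,l}\,v\bigl(y^ks^lF_{kl}(Y(y))\bigr)<\infty .
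\end{equation}
It follows that $\chi_i(Y)$ and $\phi(Y)$ are minimal polynomials of $\tilde B_i$ and $\tilde B$ over $\tilde K$. By (\ref{power}), the data $\tilde\theta$, $\ep_i/r$, $\chi_i(Y)$ form a nest, with
$$
j_{\tilde K}(\tilde B_i)=r\,j_K(B_i),\qquad j_{\tilde K}(\tilde B)=r\,j_K(B).
$$
Its chain $(\tilde\rho_i)$ has the same values $\be_i$ as the given one, and its triple is $(t,rb,\tilde q)$ for some $\tilde q$. This settles case (c).

In case (a), $\phi(Y)\in\tilde K[x^{pq}]$, so $\tilde q\ge pq$. Conversely, put $q_1=\tilde q/p$. Some limit key polynomial lies in $\tilde K[x^{\tilde q}]=\tilde K[Y^{q_1}]$. Up to a scalar, it equals $\sum_ls^lF_l(Y)$, with $F_l\in K[x^{q_1}]$ of degree at most $\mi$. By (\ref{nocancel}), some non-zero $F_l$ has a root in $B$. Hence $q_1\le q$.

In case (b), we have $Y'=-1$. Also $\tilde\rho_i(\phi(Y))=\rho_i(\phi)$, since the substitution of $Y$ turns $\chi_i$-expansions into $\chi_i(Y)$-expansions. By (\ref{above}), the same elements of $\g$ lie below $\la_{\tilde B}(\phi(Y))$ and below $\la_B(\phi)$. If $F\ne0$ and $\deg(F)<p\mi$, we differentiate (\ref{expand}) and use (\ref{nocancel}) at $y=\tilde\theta$, where $v(\tilde\theta)=v(e)$. We obtain
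$$
\la_{\tilde B}(F)\le\max\bigl(\{v(e)\}\cup\{\la_B(F_{kl})\mid F_{kl}\ne0\}\bigr).
$$
The right side lies in $\g$. It is less than $\la_B(\phi)$, by the choice of $e$ and by Proposition \ref{crit}, because $q=1$. The same proposition, applied over $\tilde K$, gives $\tilde q=1$.
\end{proof}

\subsection{End of the proof of Theorem \ref{class}}
Let $(t,b,q)$ satisfy conditions (1)--(5). By Lemma \ref{b=1}, we may assume that $b>1$.

If $\pi<\infty$, then $\pi\notin H$ and $q=1$. We apply Lemma \ref{pull}(c) to the nest with triple $(t,1,1)$ given by Lemma \ref{b=1}.

Suppose $\pi=\infty$. If $q=tb$, we apply Lemma \ref{pull}(a) repeatedly to $(t,1,t)$. If $q<tb$, then $E\ne\g$, and two cases remain.
\begin{itemize}
\item If $q<b$, we start from $(1,1,1)$ when $t=1$, and from the triple $(t,p,1)$ of Lemma \ref{b=p} when $t>1$. Iterating Lemma \ref{pull}(b) we reach $(t,b/q,1)$. Iterating Lemma \ref{pull}(a) we then reach $(t,b,q)$.
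\item If $b\le q<tb$, then $t>1$ and $pq/b\le t$. Lemma \ref{b=p} provides $(t,p,pq/b)$. Iterating Lemma \ref{pull}(a) we reach $(t,b,q)$.\qed
\end{itemize}

\end{document}
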